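# Conservative Solutions of the Camassa-Holm Equation in Several Space Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue solutions of the Camassa-Holm (EPDiff) equation beyond wave breaking on the torus $\mathbb T^d$, $d\ge2$, without any symmetry assumption. The main component of the initial velocity need only be of class $H^1$ in one direction, while Gevrey regularity of order two is required in the other directions. Large data yield conservative solutions on a time interval which does not depend on their Lipschitz norm. Near any planar solution, this interval can be arbitrarily long. For smooth data, the continuation is the limit of classical solutions of the two-component system, as the density tends to zero. Multi-peakon fronts retain their form through collisions.

## 1 - Introduction

In $d$ space dimensions, the Camassa-Holm equation is the case $q\equiv0$ of the system
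$$m_t+u\cdot\nabla m+(\nabla u)^Tm+(\operatorname{div}u)\,m+q\nabla q=0,\qquad m=u-\Delta u,\qquad q_t+\operatorname{div}(qu)=0 .\tag{1.1}$$
Here $u$ is a velocity field, $(\nabla u)_{ik}=\partial_ku_i$, and $q$ is a density. We refer to [CH], [HMR], [HM] for the origin of these equations. For a matrix $A$, set
$$Q(A)\doteq A^2-(\operatorname{tr}A)A+AA^T-A^TA+\tfrac12|A|^2I .$$
If $A=\nabla u$, the terms in (1.1) which come from $-\Delta u$ add up to
$$-\operatorname{div}\big(A_t+u\cdot\nabla A+A^2-Q(A)\big),$$
where the divergence acts on rows. Hence (1.1) takes the form
$$u_t+u\cdot\nabla u=a,\qquad q_t+\operatorname{div}(qu)=0,\tag{1.2}$$
where the acceleration $a$ solves the elliptic equation
$$\operatorname{div}S=a+(\operatorname{div}u)u+(\nabla u)^Tu,\qquad S\doteq\nabla a-\Theta,\qquad \Theta\doteq Q(\nabla u)+\tfrac12q^2I.\tag{1.3}$$
For smooth solutions, the energy density $\mathcal E\doteq|u|^2+|\nabla u|^2+q^2$ satisfies
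$$\mathcal E_t+\operatorname{div}(u\,\mathcal E)=\operatorname{div}\big(2S^Tu-|u|^2u\big).\tag{1.4}$$

In one dimension the behavior after gradient blow-up is well understood. Bressan and Fonte [BF] obtained a continuous flow of conservative solutions as a limit of multi-peakons, by means of an optimal transportation metric. They also showed that a measure-valued form of (1.4) selects these solutions. Constructions by characteristics are given in [BC], [HR], [Lee], and a uniqueness theorem in [BCZ].

In dimension $d\ge2$, classical solutions exist locally in time [CL], [YY], [DX], and can blow up [LYZ], [LY], [LuYZ]. Solutions with momentum concentrated on hypersurfaces were introduced in [HM], and their collisions were studied numerically in [HS]. The existence of global weak solutions is listed as an open question in [LuYZ]. We are not aware of an earlier construction of conservative solutions past the blow-up time, except where a symmetry reduces the problem to one space variable. The one-dimensional arguments do not carry over. The energy no longer controls $\|u\|_{\mathbf L^\infty}$, the gradient obeys a matrix Riccati equation, and the nonlocal term is a singular integral.

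The present approach is based on a foliation by hypersurfaces which move with the flow, and on two observations.

- When neighboring leaves collapse, the most singular part of $\Theta$ is a multiple of the identity. Only one entry of $\nabla u$ then blows up, and it solves a scalar Riccati equation, which can be linearized.
- In the coordinates attached to the foliation the Laplacian degenerates. However, its coefficient vanishes as a perfect square. Because of this, (1.3) can be solved in the Gevrey class of order two along the leaves, and the resulting system loses only half a tangential derivative.

We work on $\mathbb T^d$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$. Points are written as $(x,y)\in\mathbb T\times\mathbb T^n$, $n=d-1$. Accordingly $u=(u^0,u')$, and $e_0,\dots,e_n$ is the standard basis. The initial data are
$$u(0)=\bar u,\qquad q(0)=\bar q.\tag{1.5}$$

**Definition.** A pair $(u,q)$ is a *conservative solution* on $[-T,T]$ if the following holds.

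(i) The function $u$ is continuous, and $t\mapsto(u,q)(t)$ is weakly continuous with values in $H^1\times\mathbf L^2$. Moreover $a,S\in \mathbf L^1$, and (1.2)-(1.3) hold in distributional sense.

(ii) There is a weakly continuous family of positive measures $\mu_t$ on $\mathbb T^d$ which solves (1.4) in place of $\mathcal E$. The absolutely continuous part of $\mu_t$ has density $\mathcal E(t)$. The singular part vanishes for $t=0$ and for a.e. $t$.

For $d=1$ and $q=0$, the equation in (ii) is the condition (1.19) of [BF]. Call $G_\lambda$ the space of functions on $\mathbb T^n$ such that $\sum_k e^{2\lambda|k|^{1/2}}|\hat f(k)|^2<\infty$. Data will be measured by the norm
$$\|(u,q)\|_\lambda\doteq\big\|(u,\,\partial_xu')\big\|_{\mathbf L^\infty(\mathbb T;\,G_\lambda)}+\big\|(\partial_xu^0,\,q)\big\|_{\mathbf L^2(\mathbb T;\,G_\lambda)} .$$
Every analytic, or Gevrey-2, initial datum has finite norm for some $\lambda>0$. Notice that this norm does not control $\|\nabla u\|_{\mathbf L^\infty}$.

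**Theorem 1.** *Let $d\ge2$ and $\lambda,R_0>0$. There exist $T,C,M>0$ such that, whenever $\|(\bar u,\bar q)\|_\lambda<R_0$, the problem (1.1), (1.5) has a conservative solution on $[-T,T]$. The function $u$ is Hölder continuous with exponent $1/2$, and*
$$\int\mathcal E(t)=\int\mathcal E(0)\quad\text{for all but countably many }t.\tag{1.6}$$
*Any two of the solutions thus constructed satisfy*
$$\|u_1(t)-u_2(t)\|_{\mathbf L^1}\le C\,\|(\bar u_1-\bar u_2,\ \bar q_1-\bar q_2)\|_\lambda .\tag{1.7}$$
*If $\bar q=0$, then $q\equiv0$. If in addition $\operatorname{ess\,inf}\partial_x\bar u^0<-M$, then $\nabla u$ is unbounded on $[0,T/2]\times\mathbb T^d$.*

**Theorem 2.** *Given $E,T>0$, there exist $\lambda,\varepsilon,C>0$ with the following property. Let $w\in H^1(\mathbb T)$, $\|w\|^2_{H^1}\le E$. All data such that*
$$\big\|(\bar u-w(x)e_0,\ \bar q)\big\|_\lambda<\varepsilon$$
*yield conservative solutions on the entire interval $[-T,T]$, which are Hölder continuous with exponent $1/2$ and satisfy (1.6)-(1.7). If $\bar q=0$, then $q\equiv0$.*

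Thus every one-dimensional conservative solution, however often it breaks, persists under transversal perturbations. Our solutions are unique in the Lagrangian class where they are constructed (Lemma 5). For smooth data they also have an intrinsic characterization.

**Theorem 3.** *In Theorem 1 or 2, let $\bar u\in\mathcal C^\infty$ and $\bar q=0$.*

*(i) The solution $u$ coincides with the classical solution, as long as the latter exists.*

*(ii) For every small constant $c>0$, the classical solution $(u^c,q^c)$ of (1.1) with data $(\bar u,c)$ remains smooth on all of $[-T,T]$. Moreover, $u^c\to u$ uniformly as $c\to0$.*

In particular, the continuation past the blow-up time does not depend on the choice of the foliation.

These results are not global in time. We do not know whether the Gevrey assumption can be removed, nor whether the Definition alone implies uniqueness after blow-up.

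Several tools are borrowed from earlier work. The square root of the Jacobian was used in one dimension by Lenells [L] and Lee [Lee]. The one-dimensional version of Theorem 3 is due to Grunert, Holden and Raynaud [GHR]. Regularity along transported hypersurfaces is in the spirit of [C], and the reduction of an elliptic equation to a first order system follows [AAM]. The Gevrey calculus is as in [LO], [BM], and the iteration with shrinking radius as in [N], [S].

The paper is organized as follows. The new variables are introduced in Section 2, and the norms in Section 3. Section 4 contains the key elliptic estimate. The Lagrangian system is solved in Section 5, and in Section 6 we return to the original variables. Theorems 1 and 2 are proved in Section 7. In Section 8 we prove Theorem 3, together with a corollary on multi-peakon fronts.

## 2 - Variables adapted to a moving foliation

The discussion in this section only motivates the system (2.7). Its relation with (1.1) will be proved in Section 6.

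Consider graphs $x=X(t,\xi,y)$ transported by $u$, with $X(t,\xi+2\pi,y)=X(t,\xi,y)+2\pi$. Set
$$\Psi(\xi,y)\doteq(X,y),\qquad U=(U^0,V)\doteq u\circ\Psi,\qquad D\doteq\partial_t+V\cdot\nabla_y ,$$
so that $DX=U^0$. Let $J=X_\xi$, $p=\nabla_yX$, and
$$N\doteq(1,-p),\qquad\gamma=|N|^{-2},\qquad\Pi\doteq\gamma N\otimes N .$$
Call $B$ the $d\times d$ matrix with columns $0,\partial_{y_1}U,\dots,\partial_{y_n}U$. Writing $\partial_xu=\gamma\alpha N+\beta$ with $\beta\cdot N=0$, we find
$$\nabla u=\partial_xu\otimes N+B=\alpha\Pi+\Gamma,\qquad\Gamma\doteq\beta\otimes N+B.\tag{2.1}$$
Since $\Pi$ is an orthogonal projection of rank one, expanding the quadratic form $Q$ gives
$$Q(\alpha\Pi+\Gamma)=\tfrac12\alpha^2I+\alpha\,\ell(\Gamma)+Q(\Gamma),\tag{2.2}$$
$$\ell(\Gamma)\doteq2\Gamma\Pi+\Pi\Gamma^T-\Gamma^T\Pi-\Gamma-(\operatorname{tr}\Gamma)\Pi+(\Pi:\Gamma)I .$$
Moreover, $\ell(\Gamma)N=(\Gamma-\Gamma^T)N+(2\Pi:\Gamma-\operatorname{tr}\Gamma)N$. Using $\beta\cdot N=0$, this becomes
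$$\ell(\Gamma)N=\gamma^{-1}\beta+(B-B^T)N+\big(2\gamma N\cdot BN-\operatorname{div}_yV\big)N.\tag{2.3}$$

To resolve the singularity we introduce complex variables $\rho,\sigma$ such that $J=|\rho|^2$ and $\alpha+iq=2\sigma/\rho$. From now on, the components of
$$Z\doteq(p,\gamma,U,\beta,\rho,\sigma)$$
are regarded as independent unknowns, periodic in $(\xi,y)$. The quantities $N,\Pi,B,\Gamma$ are polynomials in $Z$ and $\nabla_yU$. The same is true of
$$J\doteq|\rho|^2,\qquad\dot J\doteq2\operatorname{Re}(\rho^*\sigma),\qquad\Theta_J\doteq2|\sigma|^2I+\dot J\,\ell(\Gamma)+J\,Q(\Gamma),\tag{2.4}$$
where $*$ denotes complex conjugation. By (2.2), $\Theta_J$ stands for $J\Theta$.

In terms of $a$ and the flux $\Phi=SN$, equation (1.3) becomes the linear periodic system
$$a_\xi=h_0,\qquad\Phi_\xi+\sum_{i=1}^n\partial_{y_i}h_i=h_d,\tag{2.5}$$
where
$$\begin{aligned}
h_0&\doteq\gamma\big[J(\Phi+p\cdot\nabla_ya)+\Theta_JN\big],\\
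h_i&\doteq J\,\partial_{y_i}a-p_ih_0-\Theta_Je_i\qquad(1\le i\le n),\\
h_d&\doteq Ja+\dot J\,(U+\Pi U)+J\big((\operatorname{div}_yV)U+\Gamma^TU\big).
\end{aligned}\tag{2.6}$$
Given its solution, we set
$$K\doteq\Phi+p\cdot\nabla_ya+Q(\Gamma)N,\qquad g\doteq\gamma N\cdot K-2N\cdot B\beta .$$
The evolution equations are then
$$\begin{aligned}
Dp&=(\nabla_yU)^TN, & D\gamma&=2\gamma^2N\cdot BN,\\
DU&=a, & D\beta&=\gamma K-B\beta-\gamma gN,\\
D\rho&=\sigma, & D\sigma&=-\sigma\operatorname{div}_yV+\tfrac12g\rho .
\end{aligned}\tag{2.7}$$
We abbreviate (2.7) as $Z_t+V\cdot\nabla_yZ=F(Z)$. Observe that no division by $\rho$ occurs. A pair $(X,Z)$ will be called *compatible* if
$$\gamma|N|^2=1,\quad\beta\cdot N=0,\quad\nabla_yX=p,\quad X_\xi=J,\quad U_\xi=P\doteq\gamma\dot JN+J\beta .\tag{2.8}$$

## 3 - Gevrey norms

Fix $s\doteq n+3$ and write $\langle k\rangle=(1+|k|^2)^{1/2}$. For a function on $\mathbb T^n$, define
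$$|f|_{\lambda,r}\doteq\Big(\sum_k\omega(k)^2|\hat f(k)|^2\Big)^{1/2},\qquad\omega(k)\doteq\langle k\rangle^re^{\lambda|k|^{1/2}} .$$
If $f$ depends also on $\xi\in\mathbb T$, we denote by $\|f\|_{1,\lambda,r}$, $\|f\|_{2,\lambda,r}$, $\|f\|_{\infty,\lambda,r}$ the $\mathbf L^1$, $\mathbf L^2$, $\mathbf L^\infty$ norms of $\xi\mapsto|f(\xi,\cdot)|_{\lambda,r}$. States are measured by
$$\|Z\|_{\lambda,r}\doteq\|(p,\gamma)\|_{\infty,\lambda,r}+\|U\|_{\infty,\lambda,r+\frac12}+\|\beta\|_{\infty,\lambda,r-\frac12}+\|(\rho,\sigma)\|_{2,\lambda,r}.\tag{3.1}$$
No derivative with respect to $\xi$ is involved. In Sections 3-5, $\nabla$ stands for $\nabla_y$.

**Lemma 1.** *Let $0<\nu\le\lambda\le2\nu$ and $n\le r\le s+2$, and call $\Omega$ the Fourier multiplier with symbol $\omega$. With constants depending only on $n$, one has*
$$|cf|_{\lambda,r}\le C\big(|c|_{\lambda,r}|f|_{\nu,n}+|c|_{\nu,n}|f|_{\lambda,r}\big).\tag{3.2}$$
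*For $\theta\in\{0,\frac12\}$,*
$$\big|[\Omega,c]f\big|_{0,\theta}\le C|\nabla c|_{\nu,n}\big(\lambda|f|_{\lambda,r+\theta-\frac12}+|f|_{\lambda,r+\theta-1}\big)+C|\nabla c|_{\lambda,r+\theta-1}|f|_{\nu,n}.\tag{3.3}$$
*If $V$ is a real vector field and $r\ge n+1$, then*
$$\big|\operatorname{Re}\langle\Omega(V\cdot\nabla f),\Omega f\rangle\big|\le C_0\lambda|\nabla V|_{\nu,n}\sum_k|k|^{1/2}\omega(k)^2|\hat f(k)|^2+C_0|V|_{\lambda,r}|f|^2_{\lambda,r}.\tag{3.4}$$

**Proof.** Let $k=j+l$. If $|j|\ge|l|$, then $|k|^{1/2}\le|j|^{1/2}+\frac12|l|^{1/2}$. Hence
$$\omega(k)+\omega(l)\le C\,\omega(j)\,e^{\nu|l|^{1/2}}.\tag{3.5}$$
We also have $\sum_l e^{\nu|l|^{1/2}}|\hat f(l)|\le C|f|_{\nu,n}$. Young's inequality now gives (3.2).

If $0<|j|\le|l|/2$, then $|k|\approx|l|$ and $\big||k|^{1/2}-|l|^{1/2}\big|\le|j|\,|l|^{-1/2}$. By the mean value theorem,
$$|\omega(k)-\omega(l)|\le C|j|\,e^{\nu|j|^{1/2}}\big(\langle l\rangle^{-1}+\lambda\langle l\rangle^{-1/2}\big)\,\omega(l).\tag{3.6}$$
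If $|l|/2<|j|<|l|$, then (3.6) holds without the term containing $\lambda$. This follows from (3.5), with the roles of $j,l$ exchanged.

The $k$-th Fourier coefficient of $[\Omega,c]f$ is $\sum_{j\ne0}(\omega(k)-\omega(l))\hat c(j)\hat f(l)$. Using (3.6) for $|j|<|l|$ and (3.5) otherwise, we obtain (3.3).

For (3.4), write $\Omega(V\cdot\nabla f)=V\cdot\nabla\Omega f+[\Omega,V]\cdot\nabla f$. The first term is integrated by parts, and the second is split as above. The factor $\lambda$ occurs only where $|k|\approx|l|$, and there $|l|^{1/2}\le C|k|^{1/4}|l|^{1/4}$. ∎

## 4 - A degenerate elliptic problem

Consider one Cartesian component of (2.5) at a time, and set $\zeta\doteq(\Phi,\nabla a,a)$. The vector $h=(h_0,\dots,h_d)$ has the form
$$h=|\rho|^2M\zeta+f,\qquad f=f_1+\operatorname{Re}(\rho^*f_2),\tag{4.1}$$
where
$$M\zeta\doteq\big(\gamma(\Phi+p\cdot\nabla a),\ \ \nabla a-\gamma p\,(\Phi+p\cdot\nabla a),\ \ a\big).$$
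We say that $Z$ is *$R$-nondegenerate* if
$$\gamma\ge1/R,\qquad1-\gamma|p|^2\ge1/R,\qquad\big\|\inf_y|\rho|\big\|_{\mathbf L^2(\mathbb T)}\ge1/R .$$
For $R\ge1$ this implies
$$M\zeta\cdot\zeta=\gamma\Phi^2+|\nabla a|^2-\gamma(p\cdot\nabla a)^2+a^2\ \ge\ |\zeta|^2/R .\tag{4.2}$$
Notice that $\rho$ is still allowed to vanish on a large set.

Call $\mathcal U(R,\nu)$ the set of $R$-nondegenerate states such that
$$\|Z\|_{\nu,s}\le R,\qquad\nu\,\|\nabla Z\|_{\nu,s-1}\le\delta .\tag{4.3}$$
The constant $\delta=\delta(R)\in\,]0,1]$ will be chosen in the next lemma. The second condition can be met in two ways: by taking $\nu$ small, or by taking $Z$ close to a planar state. Throughout this section, constants depend only on $n$ and $R$, never on $\nu$ or $\lambda$.

For solutions and sources we use the norms
$$\mathcal N_{\lambda,r}(\zeta)\doteq\|\zeta\|_{\infty,\lambda,r-1}+\|\rho\zeta\|_{2,\lambda,r-\frac12},\qquad\mathcal S_{\lambda,r}(f)\doteq\|f_1\|_{1,\lambda,r}+\|f_2\|_{2,\lambda,r-\frac12}.$$

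**Lemma 2.** *There exists $\delta(R)>0$ such that the following holds. If $Z\in\mathcal U(R,\nu)$ and $\mathcal S_{\nu,s}(f)<\infty$, the system (2.5), (4.1) has a unique periodic solution with $\mathcal N_{\nu,s}(\zeta)<\infty$. For $\lambda\in[\nu,2\nu]$ and $r\in\{s,s+1\}$, it satisfies*
$$\mathcal N_{\lambda,r}(\zeta)\le C\big(\mathcal S_{\lambda,r}(f)+\|Z\|_{\lambda,r}\,\mathcal S_{\nu,s}(f)\big).\tag{4.4}$$

**Proof.** We first consider a Galerkin approximation. Namely, $a,\Phi$ are trigonometric polynomials in $y$ of fixed degree, and both equations in (2.5) are projected on this space. All test functions used below lie in the same space.

**1.** We claim that
$$\mathcal N_{0,1/2}(\zeta)\le C\,\mathcal S_{0,1/2}(f).\tag{4.5}$$
Call $\mathcal S$ the source norm in (4.5), and set
$$\mathcal M\doteq\sup_\xi|\zeta|_{0,-1/2},\qquad\mathcal D\doteq\|\rho\zeta\|_{2,0,0}.$$
By (2.5), $\frac d{d\xi}\int a\Phi\,dy=\int h\cdot\zeta\,dy$. Integrating over one period and using (4.2), we obtain
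$$\mathcal D^2\le C(\mathcal M+\mathcal D)\,\mathcal S.\tag{4.6}$$

Next, $|\zeta|^2_{0,-1/2}=|\Phi|^2_{0,-1/2}+|a|_{0,1/2}^2$. Therefore (2.5) gives
$$\tfrac12\tfrac d{d\xi}|\zeta|^2_{0,-1/2}=\langle\mathcal R\zeta,h\rangle ,$$
where $\mathcal R$ is a matrix of Fourier multipliers with symbols $0$, $\langle k\rangle^{-1}$, $\pm ik_i\langle k\rangle^{-1}$. These symbols satisfy $|\mathcal R(k)-\mathcal R(l)|\le C|k-l|\langle l\rangle^{-1}$. Hence
$$|\rho\,\mathcal R\zeta|_{0,0}\le C|\rho\zeta|_{0,0}+C|\nabla\rho|_{0,n}|\zeta|_{0,-1/2}.$$
Since $h=f_1+\operatorname{Re}\big(\rho^*(M\rho\zeta+f_2)\big)$, it follows that
$$\Big|\tfrac d{d\xi}|\zeta|^2_{0,-1/2}\Big|\le C\Big(|\rho\zeta|^2_{0,0}+|f_2|^2_{0,0}+\mathcal M|f_1|_{0,1/2}+|\nabla\rho|^2_{0,n}|\zeta|^2_{0,-1/2}\Big).$$
By nondegeneracy, $\min_\xi|\zeta|_{0,0}\le R\mathcal D$. Moreover $\int|\nabla\rho|_{0,n}^2\,d\xi\le R^2$. Gronwall's lemma thus yields
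$$\mathcal M^2\le C(\mathcal D^2+\mathcal S^2+\mathcal M\mathcal S).$$
Together with (4.6), this proves (4.5).

**2.** Let $\Omega$ have symbol $\langle k\rangle^{r-1/2}e^{\lambda|k|^{1/2}}$. We commute $\Omega$ with the two factors $\rho$ and $\rho^*$ separately. Define
$$E_1\doteq[\Omega,\rho]\zeta,\qquad E_2\doteq[\Omega,M](\rho\zeta),\qquad E_3\doteq[\Omega,\rho^*](M\rho\zeta+f_2).$$
Then $(\Omega a,\Omega\Phi)$ solves the same system, with $f_1,f_2$ replaced by
$$\Omega f_1+\operatorname{Re}E_3,\qquad\qquad\Omega f_2+ME_1+E_2 .$$
Set $\eta\doteq\|\nabla Z\|_{\nu,s-1}$ and $\eta'\doteq\|\nabla Z\|_{\lambda,r-1}$, so that $\eta\le R$ and $\lambda\eta\le2\delta$. Also, write
$$\mathcal N\doteq\mathcal N_{\lambda,r}(\zeta),\qquad\mathcal N'\doteq\mathcal N_{\lambda,r-1/2}(\zeta),\qquad\mathcal N_0\doteq\|\zeta\|_{\infty,\nu,n}+\|\rho\zeta\|_{2,\nu,n}.$$
Since $M$ is a polynomial in $p,\gamma$, by (3.2) we have $\|\nabla M\|_{\infty,\nu,n}\le C\eta$ and $\|\nabla M\|_{\infty,\lambda,r-1}\le C\eta'$.

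We apply (3.3) with $\theta=0$ to $E_1,E_2$, and with $\theta=\frac12$ to $E_3$. Hölder's inequality in $\xi$ gives
$$\|E_1\|_{2,0,0}+\|E_2\|_{2,0,0}+\|E_3\|_{1,0,1/2}\le C\big(\lambda\eta\,\mathcal N+\eta\,\mathcal N'+\eta'\mathcal N_0+\mathcal S_{\lambda,r}(f)+\eta'\mathcal S_{\nu,s}(f)\big).$$
Now use (4.5) for $\Omega\zeta$, and recall that $\Omega(\rho\zeta)=\rho\,\Omega\zeta+E_1$. We obtain
$$\mathcal N\le C\big(\delta\mathcal N+\eta\,\mathcal N'+\eta'\mathcal N_0+\mathcal S_{\lambda,r}(f)+\eta'\mathcal S_{\nu,s}(f)\big).\tag{4.7}$$

**3.** If $\delta$ is small, the first term on the right of (4.7) can be absorbed. The second one is handled in two cases.

- If $\nu\ge1$, then $\eta\le\delta$, and this term is absorbed as well.
- If $\nu<1$, splitting high and low frequencies gives $\mathcal N'\le\epsilon\mathcal N+C_\epsilon\mathcal N_{0,1/2}(\zeta)$, for any $\epsilon>0$. We then choose $\epsilon$ small and use (4.5).

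When $(\lambda,r)=(\nu,s)$, we have $\eta'=\eta$ and $\mathcal N_0\le\mathcal N'$. The third term is then of the same type as the second, and we conclude that $\mathcal N_{\nu,s}(\zeta)\le C\mathcal S_{\nu,s}(f)$. In particular $\mathcal N_0\le C\mathcal S_{\nu,s}(f)$. Inserting this bound in (4.7), we obtain (4.4) in general.

**4.** Each Galerkin problem is a linear periodic system of O.D.E's in $\xi$, with integrable coefficients. By (4.5), the homogeneous problem has only the zero solution. Hence the problem is solvable. The bounds (4.4) do not depend on the degree, and a weak limit solves (2.5). Step 1 applies to any solution with $\mathcal N_{\nu,s}(\zeta)<\infty$, which gives uniqueness. ∎

This lemma defines $F$ on $\mathcal U(R,\nu)$. We now show that $F$ loses only half a derivative.

**Lemma 3.** *There exists $L=L(R)$ with the following property. Let $Z,Z'\in\mathcal U(R,\nu)$ and $\lambda\in[\nu,2\nu]$, and assume $\|Z'\|_{\lambda,s+1}\le R$. Then $\|F(Z')\|_{\lambda,s}\le L$ and*
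$$\|F(Z)-F(Z')\|_{\lambda,s-\frac12}+\|(V-V')\cdot\nabla Z'\|_{\lambda,s-\frac12}\le L\,\|Z-Z'\|_{\lambda,s}.\tag{4.8}$$

**Proof.** Set $Y\doteq Z-Z'$. Since $\|Y\|_{\nu,s}\le2R$, we have
$$\|Z\|_{\lambda,s}\|Y\|_{\nu,s}\le\big(R+\|Y\|_{\lambda,s}\big)\|Y\|_{\nu,s}\le3R\,\|Y\|_{\lambda,s}.\tag{4.9}$$
By (3.2), in any product only one factor needs to be measured with radius $\lambda$, and all the others with radius $\nu$. In view of (4.9), each difference of polynomial terms below is thus bounded by $C\|Y\|_{\lambda,s}$. It only remains to count derivatives.

**1.** By (2.4) and (2.6), we can take $f_1$ to be $|\sigma|^2$ times a polynomial in $p,\gamma$. The remaining part $f_2$ is linear in $(\rho,\sigma)$, with coefficients polynomial in $p,\gamma,U,\beta,\nabla U$. According to (3.1), these coefficients are controlled with index $s-\frac12$, as required for $f_2$.

The same count applies to $Z'$ with index $s+1$. By Lemma 2, the solution $\zeta'$ associated with $Z'$ satisfies
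$$\|\zeta'\|_{\infty,\lambda,s}+\|\rho'\zeta'\|_{2,\lambda,s+\frac12}\le C.\tag{4.10}$$

**2.** The difference $\zeta-\zeta'$ solves the system associated with $Z$, with sources
$$\tilde f_1=f_1-f_1'+\operatorname{Re}\big((\rho-\rho')^*f_2'\big)+\big(|\rho|^2M-|\rho'|^2M'\big)\zeta',\qquad\tilde f_2=f_2-f_2' .$$
By (4.10), $\mathcal S_{\lambda,s}(\tilde f)\le C\|Y\|_{\lambda,s}$, and the same holds with $\nu$ in place of $\lambda$. Write $\rho\zeta-\rho'\zeta'=\rho(\zeta-\zeta')+(\rho-\rho')\zeta'$. Lemma 2 and (4.9) then yield
$$\|\zeta-\zeta'\|_{\infty,\lambda,s-1}+\|\rho\zeta-\rho'\zeta'\|_{2,\lambda,s-\frac12}\le C\|Y\|_{\lambda,s}.\tag{4.11}$$

**3.** We now examine the right hand sides in (2.7), with the indices prescribed by the norm $\|\cdot\|_{\lambda,s-1/2}$.

- For $p,\gamma,\rho$ the index is $s-\frac12$. These equations involve only $p,\gamma,\nabla U,\sigma$.
- For $U$ the index is $s$. The function $a$ is controlled with this index by (4.11), because $\zeta$ includes $a$ and $\nabla a$.
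- For $\beta$ the index is $s-1$, which is the one available for $\zeta$.
- For $\sigma$ the index is $s-\frac12$, with the $\mathbf L^2$ norm in $\xi$. Here $\zeta$ enters only through the product $\rho\zeta$, which is controlled by (4.11).

This bounds the first term in (4.8). The second term is bounded by (3.2). The estimate on $F(Z')$ follows from (4.10) by the same count. ∎

## 5 - Solutions of the Lagrangian system

By a *solution* of (2.7) on a compact interval we mean a map $t\mapsto Z(t)$ which is continuous in some norm $\|\cdot\|_{\lambda,s}$, $\lambda>0$, is $R$-nondegenerate for some $R$, and satisfies the equations. Such a map takes values in $\mathcal U(R',\nu)$ for $R'$ large and $\nu$ small, so that $F(Z)$ is well defined. The system is invariant under $(t,U,\beta,\sigma)\mapsto(-t,-U,-\beta,-\sigma)$. Hence we need only consider $t\ge0$.

Given $R$, set
$$\kappa_0\doteq C_0(2+R),\qquad\kappa\doteq\kappa_0+4C_0+24L .$$
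Let $0<T\le\nu/4\kappa$ and $\Lambda\in[\frac32\nu,2\nu]$. On the region where $0\le t\le T$, $\lambda\ge\nu$ and $b\doteq\Lambda-\lambda-\kappa t>0$, define
$$[Y]_\Lambda\doteq\sup\ b^{1/2}e^\lambda\,\|Y(t)\|_{\lambda,s}.$$

**Lemma 4.** *Assume that, on the above region,*
$$\nu\|\nabla V\|_{\infty,\nu,n}\le1,\qquad\|V\|_{\infty,\lambda,s+\frac12}\le R+(\nu b)^{-1/2},\qquad\|G\|_{\lambda,s-\frac12}\le L\|Y^\circ\|_{\lambda,s}.$$
*Then the solution of $Y_t+V\cdot\nabla Y=G+H$ satisfies*
$$[Y]_\Lambda\le\tfrac12[Y^\circ]_\Lambda+2\sqrt\nu\,e^{2\nu}\Big(\|Y(0)\|_{\Lambda,s}+\int_0^T\|H\|_{\Lambda,s}\,dt\Big).\tag{5.1}$$

**Proof.** Fix $(t,\lambda)$. For $\tau\in[0,t]$, set $\lambda(\tau)\doteq\lambda+\kappa_0(t-\tau)$. The corresponding value of $b$ is $b(\tau)=b+(\kappa-\kappa_0)(t-\tau)\le\nu$.

For fixed $\xi$, let $f$ be a component of $Y$ with index $r\le s+\frac12$, and let $\varphi$ be its source. When we differentiate $|f|^2_{\lambda(\tau),r}$, the decrease of the radius absorbs the first term in (3.4). Therefore
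$$\frac d{d\tau}\Big(e^{\lambda(\tau)}|f|_{\lambda(\tau),r}\Big)\le e^{\lambda(\tau)}\Big(C_0\big(\nu b(\tau)\big)^{-1/2}|f|_{\lambda(\tau),r}+|\varphi|_{\lambda(\tau),r}\Big).$$
This computation is justified by Galerkin approximation in $y$, which also provides the solution. Observe that
$$C_0\int_0^t(\nu b(\tau))^{-1/2}d\tau\le\frac{2C_0}{\kappa-\kappa_0}\le\frac12 .$$
By Gronwall's lemma and Minkowski's inequality,
$$e^\lambda\|Y(t)\|_{\lambda,s}\le2e^{2\nu}\|Y(0)\|_{\Lambda,s}+2\int_0^te^{\lambda(\tau)}\|G+H\|_{\lambda(\tau),s}\,d\tau .$$

Since $\langle k\rangle^{1/2}e^{-\epsilon(1+|k|^{1/2})}\le1/\epsilon$, we can trade half a derivative for an increase of the radius by $\epsilon=b(\tau)/2$. This gives
$$e^{\lambda(\tau)}\|G(\tau)\|_{\lambda(\tau),s}\le L\,\big(b(\tau)/2\big)^{-3/2}[Y^\circ]_\Lambda .$$
The total contribution of $G$ is thus at most $8\sqrt2\,L(\kappa-\kappa_0)^{-1}b^{-1/2}[Y^\circ]_\Lambda\le\frac12b^{-1/2}[Y^\circ]_\Lambda$. ∎

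**Lemma 5.** *Given $R,\nu$, there exists $\varepsilon_0>0$ with the following property. Let $T\le\nu/4\kappa$. Let $Z^\sharp$ be an $(R/2)$-nondegenerate path on $[0,T]$ such that*
$$\|Z^\sharp\|_{2\nu,s+1}\le R/2,\qquad\nu\|\nabla Z^\sharp\|_{\nu,s-1}\le\delta/2 .$$
*Set $H\doteq Z^\sharp_t+V^\sharp\cdot\nabla Z^\sharp-F(Z^\sharp)$, and assume that*
$$\|\bar Z-Z^\sharp(0)\|_{2\nu,s}+\int_0^T\|H\|_{2\nu,s}\,dt\le\varepsilon_0 .$$
*Then (2.7) has a unique solution on $[0,T]$ with $Z(0)=\bar Z$. It satisfies*
$$Z(t)\in\mathcal U(R,\nu),\qquad\|Z(t)\|_{3\nu/2,\,s+1}\le R.\tag{5.2}$$
*For any two solutions satisfying (5.2), one has*
$$\|Z(t)-Z'(t)\|_{\nu,s}\le C(\nu)\,\|Z(0)-Z'(0)\|_{3\nu/2,\,s}.\tag{5.3}$$

**Proof. 1.** Set $Z^0\doteq Z^\sharp$, and define $Z^{k+1}$ by
$$Z^{k+1}_t+V^k\cdot\nabla Z^{k+1}=F(Z^k),\qquad Z^{k+1}(0)=\bar Z .$$
We claim that $Y^k\doteq Z^k-Z^\sharp$ satisfies
$$[Y^k]_{2\nu}\le4\sqrt\nu\,e^{2\nu}\varepsilon_0 .\tag{5.4}$$
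Assume this for some $k$. At $\lambda=13\nu/8$ one has $b\ge\nu/8$, hence $\|Y^k(t)\|_{3\nu/2,s+1}\le C(\nu)\varepsilon_0$. If $\varepsilon_0$ is small, it follows that $Z^k$ satisfies (5.2), and $V^k$ meets the assumptions of Lemma 4. Moreover,
$$Y^{k+1}_t+V^k\cdot\nabla Y^{k+1}=\big[F(Z^k)-F(Z^\sharp)-(V^k-V^\sharp)\cdot\nabla Z^\sharp\big]-H .$$
Lemmas 3 and 4, with $Y^\circ=Y^k$, now yield (5.4) for $k+1$.

**2.** The difference $Y=Z^{k+1}-Z^k$ vanishes at $t=0$. For $k\ge1$ it solves
$$Y_t+V^k\cdot\nabla Y=F(Z^k)-F(Z^{k-1})-(V^k-V^{k-1})\cdot\nabla Z^k .$$
Thanks to (5.2), Lemmas 3 and 4 apply with $\Lambda=3\nu/2$. They give
$$[Z^{k+1}-Z^k]_\Lambda\le\tfrac12[Z^k-Z^{k-1}]_\Lambda .$$
Hence the iterates converge in the norm $\|\cdot\|_{\nu,s}$, uniformly on $[0,T]$. The limit satisfies (5.2), and by (4.8) it is a solution. The same argument with $Y^\circ=Y=Z-Z'$ proves (5.3).

**3.** Any two solutions on a compact interval satisfy (5.2), for some large $R$ and small $\nu$. Uniqueness follows by using (5.3) on successive intervals of length $\nu/4\kappa$. ∎

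## 6 - Back to the original variables

**Lemma 6.** *Let $Z$ solve (2.7) on $[-T,T]$, and let $X$ solve $DX=U^0$. Assume that at $t=0$ the pair $(X,Z)$ is compatible and $\rho\ne0$ a.e. Then (2.8) holds at all times, and the identities*
$$u\circ\Psi=U,\qquad q\circ\Psi=\operatorname{Im}(2\sigma/\rho)\ \text{ on }\{\rho\neq0\}$$
*define a conservative solution. It satisfies (1.6), and $u$ is Hölder continuous with exponent $1/2$.*

**Proof. 1.** From (2.7) we have $DN=-B^TN$. Therefore
$$D(\gamma|N|^2-1)=2\gamma\,(N\cdot BN)(\gamma|N|^2-1),\qquad D(\beta\cdot N)=g\,(1-\gamma|N|^2).$$
Moreover, $\nabla_yX$ and $p$ solve the same linear equation. This proves the first three relations in (2.8).

Next, $DJ=\dot J$ and $D\dot J=2|\sigma|^2-\dot J\operatorname{div}_yV+Jg$. Consequently,
$$\begin{aligned}
DP+BP={}&2\gamma|\sigma|^2N+\gamma\dot J\Big[\gamma^{-1}\beta+(B-B^T)N+(2\gamma N\cdot BN-\operatorname{div}_yV)N\Big]\\
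&+J\big[\gamma gN+D\beta+B\beta\big].
\end{aligned}$$
By (2.3) the first bracket equals $\ell(\Gamma)N$. By (2.7) the second equals $\gamma K$. Hence
$$DP+BP=h_0=a_\xi .\tag{6.1}$$

Let $\Delta_\epsilon$ be the difference quotient in $\xi$, and set $V^\epsilon\doteq V(\xi+\epsilon)$. The function $W\doteq\Delta_\epsilon U-P$ satisfies
$$W_t+V^\epsilon\cdot\nabla_yW+BW=\Delta_\epsilon a-a_\xi-(V^\epsilon-V)\cdot\nabla_yP .$$
As $\epsilon\to0$, the right hand side and the initial value of $W$ tend to zero in $\mathbf L^1$. By Gronwall's lemma $W\to0$, so that $U_\xi=P$. In the same way,
$$(\partial_t+V^\epsilon\cdot\nabla_y)\Delta_\epsilon X=N\cdot\Delta_\epsilon U\ \to\ N\cdot P=\dot J=DJ ,$$
which gives $X_\xi=J$.

**2.** Along each integral curve of $D$, the pair $(\rho,\sigma)$ solves a linear homogeneous O.D.E. with bounded coefficients. Hence a curve contains only finitely many points where $\rho=0\ne\sigma$.

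Call $\Sigma_t$ the set of curves on which $\rho=0\neq\sigma$ at time $t$. Curves are measured through their initial points, and the flow of $D$ preserves null sets. For any $\epsilon>0$, only finitely many sets $\Sigma_t$ can have measure $>\epsilon$. Otherwise, some curve would belong to infinitely many of them. We conclude that, for all $t$ outside a countable set $\mathcal I$,
$$\sigma=0\qquad\text{a.e. on }\{\rho=0\}.\tag{6.2}$$

**3.** For fixed $t,y$, the map $\xi\mapsto X$ is nondecreasing and absolutely continuous. Hence $\int\varphi\,dx\,dy=\int J\,\varphi\circ\Psi\,d\xi\,dy$, and $\Psi(\{\rho=0\})$ is a null set. For a smooth vector field $\varphi=(\varphi^0,\varphi')$, the chain rule gives
$$J\,(\operatorname{div}\varphi)\circ\Psi=\partial_\xi(N\cdot\varphi\circ\Psi)+\operatorname{div}_y(J\,\varphi'\circ\Psi).\tag{6.3}$$
Suppose that $c$ and $\nabla_yc$ are bounded, that $c_\xi\in\mathbf L^1$, and that $c_\xi=0$ a.e. on $\{\rho=0\}$. Then $c$ is constant on the fibers of $\Psi$. By (6.3), it defines a function in $W^{1,1}(\mathbb T^d)$, whose gradient corresponds to $J^{-1}c_\xi N+(0,\nabla_yc)$.

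This applies to $U$ at every time. It shows that $u$ is well defined and (2.1) holds, with $\alpha=\operatorname{Re}(2\sigma/\rho)$. Since $|P|\le C|\rho|(|\rho|+|\sigma|)$, we have
$$|U(\xi_2,y)-U(\xi_1,y)|\le C|X(\xi_2,y)-X(\xi_1,y)|^{1/2}.$$
Moreover $X,U$ are Lipschitz continuous in $(t,y)$. Hence $u\in\mathcal C^{1/2}$.

Now define
$$\mathcal E_J\doteq J|U|^2+4|\sigma|^2+2\dot J\,\Pi:\Gamma+J|\Gamma|^2,$$
and let $\mu_t$ be the push-forward of $\mathcal E_J\,d\xi\,dy$ under $\Psi$. These measures depend continuously on $t$, in the weak topology. Where $\rho\ne0$ one has $\mathcal E_J=J\mathcal E$. The singular part of $\mu_t$ is therefore the image of $4|\sigma|^2$ restricted to $\{\rho=0\}$. It vanishes for $t=0$ and for $t\notin\mathcal I$.

In particular, $(u,q)$ is bounded in $H^1\times\mathbf L^2$. It is also weakly continuous, because $q$ is the push-forward of $2\operatorname{Im}(\rho^*\sigma)\,d\xi\,dy$.

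**4.** Let $t\notin\mathcal I$. By (6.2), all the $h_i$ vanish a.e. on $\{\rho=0\}$. Hence Step 3 applies to $a$ as well. By (2.2), (2.4) and (2.6), the matrix $S=\nabla a-\Theta$ satisfies
$$SN=\Phi,\qquad JSe_i=h_i\quad(1\le i\le n),\qquad JSe_0=J\Phi+\sum_ip_ih_i .$$
Moreover, $h_d=J\big(a+(\operatorname{div}u)u+(\nabla u)^Tu\big)$. Thus $S\in\mathbf L^1$. Testing the second equation in (2.5) with $\varphi\circ\Psi$, we obtain (1.3).

Since $DX=U^0$, for a smooth test function $\varphi$ we have
$$\frac d{dt}\int c\ \varphi\circ\Psi=\int(Dc+c\operatorname{div}_yV)\,\varphi\circ\Psi+\int c\,(\varphi_t+u\cdot\nabla\varphi)\circ\Psi .\tag{6.4}$$
Recall that $\operatorname{div}u=\alpha+\operatorname{div}_yV$. The choice $c=JU$ then gives $u_t+\operatorname{div}(u\otimes u)=a+u\operatorname{div}u$, which is the first equation in (1.2). For $c=2\operatorname{Im}(\rho^*\sigma)=Jq$, by (2.7) we have
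$$Dc+c\operatorname{div}_yV=0 .\tag{6.5}$$
This gives the second equation.

**5.** It remains to prove (1.4). On the set $\{\rho\ne0\}$, write $A=\nabla u=J^{-1}P\otimes N+B$. We have
$$DN=-B^TN,\qquad DB=(0,\nabla_ya)-B^2 .$$
Together with (6.1) and (6.5), these imply $DA=\nabla a-A^2$ and $Dq=-q\operatorname{tr}A$. Since $A:AA^T=A:A^TA$, we obtain
$$D\mathcal E+\mathcal E\operatorname{tr}A=2U\cdot a+|U|^2\operatorname{tr}A+2A:S .$$
Multiplying by $J$ gives
$$D\mathcal E_J+\mathcal E_J\operatorname{div}_yV=2JU\cdot a+|U|^2(\dot J+J\operatorname{div}_yV)+2\Big(U_\xi\cdot\Phi+\sum_ih_i\cdot\partial_{y_i}U\Big).\tag{6.6}$$
Both sides vanish where $\rho=\sigma=0$. By (6.2), the identity (6.6) thus holds almost everywhere.

Test the second equation in (2.5) with $2U\,\varphi\circ\Psi$. We find that the integral of the right hand side of (6.6) against $\varphi\circ\Psi$ equals
$$\int\big(|u|^2u-2S^Tu\big)\cdot\nabla\varphi\,dx\,dy .$$
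By (6.4) with $c=\mathcal E_J$, the measures $\mu_t$ solve (1.4). In particular their total mass is constant, and (1.6) holds for $t\notin\mathcal I$. ∎

## 7 - Proof of Theorems 1 and 2

**1.** To the data (1.5) we associate the compatible pair $(X,\bar Z)$, where
$$X=\xi,\quad p=0,\quad\gamma=1,\quad U=\bar u,\quad\beta=(0,\partial_x\bar u'),\quad\rho=1,\quad\sigma=\tfrac12(\partial_x\bar u^0+i\bar q).\tag{7.1}$$
For some $R$ depending only on $\lambda,R_0$, this state is $(R/2)$-nondegenerate and $\|\bar Z\|_{\lambda/2,s+1}\le R/2$.

Take $\nu\doteq\min\{\lambda/4,\ \delta/R\}$ and $Z^\sharp(t)\equiv\bar Z$. By Lemma 3, $\|H\|_{2\nu,s}\le C(R)$. Hence Lemma 5 applies for some $T>0$ depending only on $\lambda,R_0$. Lemma 6 then provides a conservative solution. If $\bar q=0$, then $\rho,\sigma$ remain real and $q\equiv0$.

Notice that the construction of $Z$ used only the nondegeneracy of $\bar Z$ and a bound on its norm. It can therefore be started from curved foliations, or from states where the energy is concentrated.

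**2.** Consider two solutions, and call $\epsilon$ the distance between their data. We have
$$(\partial_t+V_1\cdot\nabla_y)(X_1-X_2)=U_1^0-U_2^0-(V_1-V_2)\cdot p_2 .$$
By (5.3), it follows that $|U_1-U_2|+|X_1-X_2|\le C\epsilon$. Therefore
$$\|u_1-u_2\|_{\mathbf L^1}\le C\epsilon+\int\sup_{|x'-x|\le C\epsilon}|u_2(x',y)-u_2(x,y)|\,dx\,dy\le C'\epsilon\big(1+\|\partial_xu_2\|_{\mathbf L^1}\big).$$
This proves (1.7).

**3.** Let $\bar q=0$. As long as $\rho\ne0$, the function $\alpha=2\sigma/\rho$ solves
$$D\alpha=-\tfrac12\alpha^2-\alpha\operatorname{div}_yV+g .$$
Here $\operatorname{div}_yV$ and $g$ are bounded in terms of $R$. Choose $M>8/T$ so large that $D\alpha\le-\alpha^2/4$ whenever $\alpha\le-M$. On each curve where $\alpha(0)=\partial_x\bar u^0<-M$, we then have $\alpha\to-\infty$ before time $T/2$. If these curves form a set of positive measure, $\operatorname{div}u$ is not essentially bounded. This completes the proof of Theorem 1.

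**4.** To prove Theorem 2, first consider the data $(we_0,0)$. The system (2.7) is invariant under translations in $y$ and under the reflection $y\mapsto-y$. By uniqueness, the corresponding solution $Z^\sharp$ does not depend on $y$, and has $p=0$, $V=0$, $\beta=0$, $\gamma=1$.

By Lemma 6,
$$\int\rho^2\,d\xi=2\pi,\qquad\int(\rho^2|U|^2+4\sigma^2)\,d\xi\le E ,$$
and hence $|U|\le C\sqrt E$. For some $R=R(E)$, the state $Z^\sharp(t)$ is thus $(R/2)$-nondegenerate, and $\|Z^\sharp(t)\|_{\lambda,s+1}\le R/2$ for every $\lambda$. Step 1 can now be repeated with a uniform time step, so that $Z^\sharp$ is defined for all times. It yields the one-dimensional conservative solution.

The constant $\kappa$ depends only on $R$. Given $T$, choose $\nu\doteq4\kappa T$ and $\lambda\doteq2\nu+1$. Since $\nabla_yZ^\sharp=0$ and $H=0$, Lemma 5 applies to every state (7.1) such that $\|(\bar u-we_0,\bar q)\|_\lambda$ is small enough. Lemma 6 and Step 2 conclude the proof. ∎

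## 8 - Uniqueness and multi-peakon fronts

**Proof of Theorem 3. 1.** We first show that a conservative solution $(u,q)$ coincides with any smooth solution $(v,r)$ having the same data. This is the usual relative energy argument. For $\varphi$ smooth, (1.2)-(1.3) give
$$\frac d{dt}\langle u,\varphi\rangle_{H^1}=\langle u,\varphi_t\rangle_{H^1}+\mathcal B(u;\varphi)+\frac12\int q^2\operatorname{div}\varphi ,$$
where
$$\mathcal B(u;\varphi)\doteq\int\Big[Q(\nabla u):\nabla\varphi-(u\cdot\nabla u)\cdot(\varphi-\Delta\varphi)-\big((\operatorname{div}u)u+(\nabla u)^Tu\big)\cdot\varphi\Big].$$
This expression is quadratic in $u$, and $|\mathcal B(u;\varphi)|\le C\|\varphi\|_{\mathcal C^2}\|u\|^2_{H^1}$.

By (1.4), $\mathcal B(v;v)=0$ for every smooth field $v$. Differentiating this identity in the direction $u$, we obtain
$$\mathcal B(u;v)+\mathcal B(v;u)=\mathcal B(u-v;v),$$
which extends by density to $u\in H^1$. Therefore
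$$\frac d{dt}\Big[\langle u,v\rangle_{H^1}+\int qr\Big]=\mathcal B(u-v;v)+\int\Big[(q-r)(u-v)\cdot\nabla r+\tfrac12(q-r)^2\operatorname{div}v\Big].$$
The energy of $(v,r)$ is constant, and the energy of $(u,q)$ never exceeds its initial value. By Gronwall's lemma, $\|u-v\|^2_{H^1}+\|q-r\|^2_{\mathbf L^2}\equiv0$. This proves (i).

**2.** For $c>0$ small, the data $(\bar u,c)$ satisfy the assumptions of Theorem 1 or 2. Call $(u^c,q^c)$ the corresponding conservative solution. Initially $\rho,\sigma$ are bounded and $2\operatorname{Im}(\rho^*\sigma)=c$. By (2.7) and (6.5), on $[-T,T]$ we thus have
$$|\sigma|\le C,\qquad|\rho|\,|\sigma|\ge\operatorname{Im}(\rho^*\sigma)\ge c/C .$$
Hence $|2\sigma/\rho|\le C'/c$. By (2.1), both $\nabla u^c$ and $q^c$ are bounded.

**3.** For a classical solution $(v,r)$ and any large integer $k$, the Moser product and commutator inequalities applied to (1.2)-(1.3) give the standard estimate (compare [DX])
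$$\frac d{dt}\big(\|v\|_{H^k}+\|r\|_{H^{k-1}}\big)\le C_k\big(\|v\|_{W^{1,\infty}}+\|r\|_{\mathbf L^\infty}\big)\big(\|v\|_{H^k}+\|r\|_{H^{k-1}}\big).$$
By Step 1, the classical solution with data $(\bar u,c)$ coincides with $(u^c,q^c)$ while it exists. By Step 2, it cannot blow up within $[-T,T]$. Finally, (1.7) and the uniform Hölder bound imply that $u^c\to u$ uniformly. ∎

We conclude with an analogue of the multi-peakon solutions of [BF]. Consider the data
$$\bar u-\Delta\bar u=\sum_{j=1}^{j_0}c_j(y)\,\delta_{x=x_j},\qquad\bar q=0,\tag{8.1}$$
with vector-valued strengths $c_j\in G_\lambda$. The periodic Green functions of $1+|k|^2-\partial_x^2$ are bounded in $W^{1,\infty}$, uniformly in $k$. Hence $\|(\bar u,0)\|_\lambda\le C\sum_j\|c_j\|_{G_\lambda}$. Theorem 1 thus applies to all such data, and Theorem 2 applies when each $c_j$ is close to a constant multiple of $e_0$.

**Corollary.** *For the data (8.1), at every time $t\in[-T,T]$ the momentum $m=u-\Delta u$ vanishes outside the graphs $x=X(t,x_j,y)$, $j=1,\dots,j_0$. This remains true after the graphs have collided.*

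**Proof. 1.** Let $I$ be the closed interval between two consecutive points $x_j$. We claim that all derivatives of $Z$ in $(\xi,y)$ are bounded on $I\times\mathbb T^n$. Initially this is true.

Since $(\rho,\sigma)$ solves a linear transport system, the claim holds for derivatives in $y$ alone. Assume it holds for derivatives of order $\le k$ in $\xi$. By (2.5) and (2.8), the functions $a,\Phi,X,U,p,\gamma$ then have one more derivative in $\xi$. By (2.7), the same is true of $\beta,\rho,\sigma$. This proves the claim, and by interpolation all these derivatives are continuous in $t$. In particular, (1.1) holds in the classical sense where $\rho\ne0$.

**2.** Let $A=\nabla u$. By (6.3), where $\rho\neq0$ we have
$$Jm=JU-\partial_\xi(\alpha N+\Gamma N)-\sum_i\partial_{y_i}(JAe_i).$$
The terms $JAe_i=J\partial_{y_i}U-p_iP$ and $\alpha N_\xi=(0,-4\sigma\nabla_y\rho)$ extend smoothly across $\{\rho=0\}$. Hence $Jm=-\alpha_\xi N+W$, with $W$ continuous.

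Consider the pulled-back momentum, with components
$$\tilde m_i\doteq Jm\cdot\partial_{y_i}\Psi=W\cdot\partial_{y_i}\Psi,\qquad\tilde m_0\doteq Jm\cdot\partial_\xi\Psi=2(\sigma\rho_\xi-\rho\sigma_\xi)+\rho^2W^0 .$$
These formulas show that $\tilde m$ extends continuously across $\{\rho=0\}$. Where $\rho\ne0$, writing $\partial_0=\partial_\xi$, equation (1.1) gives
$$D\tilde m_i+\tilde m_i\operatorname{div}_yV+\sum_{k=1}^n\tilde m_k\,\partial_iV_k=0,\qquad i=0,\dots,n .$$
Initially $\tilde m=0$, and the zeros of $\rho$ are isolated on each integral curve of $D$. Therefore $\tilde m\equiv0$.

**3.** The identity $\tilde m_0=0$ implies $|\sigma\rho_\xi|\le C|\rho|$. Moreover, $\sigma\ne0$ wherever $\rho=0$. For fixed $(t,y)$, the function $\rho$ thus vanishes either on the whole of $I$ or nowhere on $I$. In the first case the two graphs touch above the point $y$. In the second case $\Psi$ is a local diffeomorphism, and $m=0$ between them. ∎

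Collisions do occur in this class. If the planar solution contains a peakon-antipeakon collision at a time in $]0,T[$, then $\rho^\sharp$ changes sign on the corresponding interval $I$. By (5.3), the same holds for $\rho$ when the perturbation is small enough. The two fronts then touch and separate again, and the energy concentrated between them is entirely recovered.

## References

[AAM] P. Auscher, A. Axelsson and A. McIntosh, Solvability of elliptic systems with square integrable boundary data, *Ark. Mat.* **48** (2010), 253-287.

[BM] J. Bedrossian and N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, *Publ. Math. IHÉS* **122** (2015), 195-300.

[BCZ] A. Bressan, G. Chen and Q. Zhang, Uniqueness of conservative solutions to the Camassa-Holm equation via characteristics, *Discrete Contin. Dyn. Syst.* **35** (2015), 25-42.

[BC] A. Bressan and A. Constantin, Global conservative solutions of the Camassa-Holm equation, *Arch. Ration. Mech. Anal.* **183** (2007), 215-239.

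[BF] A. Bressan and M. Fonte, An optimal transportation metric for solutions of the Camassa-Holm equation, *Methods Appl. Anal.* **12** (2005), 191-219.

[CH] R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* **71** (1993), 1661-1664.

[CL] D. Chae and J.-G. Liu, Blow-up, zero $\alpha$ limit and the Liouville type theorem for the Euler-Poincaré equations, *Comm. Math. Phys.* **314** (2012), 671-687.

[C] J.-Y. Chemin, Persistance de structures géométriques dans les fluides incompressibles bidimensionnels, *Ann. Sci. École Norm. Sup.* **26** (1993), 517-542.

[DX] R. Duan and Z. Xiang, On the Cauchy problem for the two-component Euler-Poincaré equations, *J. Funct. Anal.* **267** (2014), 2698-2730.

[GHR] K. Grunert, H. Holden and X. Raynaud, Global solutions for the two-component Camassa-Holm system, *Comm. Partial Differential Equations* **37** (2012), 2245-2271.

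[HR] H. Holden and X. Raynaud, Global conservative solutions of the Camassa-Holm equation: a Lagrangian point of view, *Comm. Partial Differential Equations* **32** (2007), 1511-1549.

[HM] D. D. Holm and J. E. Marsden, Momentum maps and measure-valued solutions (peakons, filaments and sheets) for the EPDiff equation, arXiv:nlin/0312048.

[HMR] D. D. Holm, J. E. Marsden and T. S. Ratiu, The Euler-Poincaré equations and semidirect products with applications to continuum theories, *Adv. Math.* **137** (1998), 1-81.

[HS] D. D. Holm and M. F. Staley, Interaction dynamics of singular wave fronts, arXiv:1301.1460.

[Lee] J. M. Lee, Global Lagrangian solutions of the Camassa-Holm equation, arXiv:1710.05484.

[L] J. Lenells, Weak geodesic flow and global solutions of the Hunter-Saxton equation, *Discrete Contin. Dyn. Syst.* **18** (2007), 643-656.

[LO] C. D. Levermore and M. Oliver, Analyticity of solutions for a generalized Euler equation, *J. Differential Equations* **133** (1997), 321-339.

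[LYZ] D. Li, X. Yu and Z. Zhai, On the Euler-Poincaré equation with non-zero dispersion, *Arch. Ration. Mech. Anal.* **210** (2013), 955-974.

[LY] W. Luo and Z. Yin, Blow-up phenomenon, ill-posedness and peakon solutions for the periodic Euler-Poincaré equations, arXiv:1810.07993.

[LuYZ] W. Luo, Z. Yin and P. Zheng, Blow-up phenomena and ill-posedness for the 2D Euler-Poincaré equations, arXiv:2611.29927.

[N] T. Nishida, A note on a theorem of Nirenberg, *J. Differential Geom.* **12** (1977), 629-633.

[S] M. V. Safonov, The abstract Cauchy-Kovalevskaya theorem in a weighted Banach space, *Comm. Pure Appl. Math.* **48** (1995), 629-637.

[YY] K. Yan and Z. Yin, On the initial value problem for higher dimensional Camassa-Holm equations, *Discrete Contin. Dyn. Syst.* **35** (2015), 1327-1358.
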